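\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\setlist[enumerate]{itemsep=.2em,topsep=.2em,leftmargin=1.25em,itemindent=2.0em}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\lie}{{\mathfrak g}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\edim}{\operatorname{edim}}
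\newcommand{\bire}{\stackrel{\rm bir}{\sim}}

\begin{document}

\title[Prescribed birational equivalences]{Birational equivalences of Severi--Brauer varieties with prescribed restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved Amitsur's conjecture for Severi--Brauer varieties whose index is not a prime power. We show that the birational equivalence can then be prescribed, to any finite order, along any subvariety of codimension at least 2. The bound on the codimension is sharp.
\end{abstract}

\maketitle

Let $P,Q$ be Severi--Brauer varieties of the same dimension over a field $k$. By Amitsur \cite{Ami55}, they can be birational only if their classes generate the same subgroup of $\br(k)$, and his conjecture says that there is no other obstruction. After work of Roquette \cite{Roq64}, Tregub \cite{Tre91} and Krashen \cite{Kra08}, the conjecture was proved by Koll\'ar \cite[Thm.1]{Kol25a} whenever $\dim P+1$ is not a prime power. It also holds when $P$ is not minimal.

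These results produce some birational map $P\map Q$, with no control over its restriction to a given subvariety. Such control is known for $P=Q=\p^n$ over an algebraically closed field. Mella and Polastri \cite{MP09} proved that birational embeddings of codimension $\geq 2$ differ by a Cremona transformation. The case of large codimension goes back to Jelonek \cite{Jel87}, and reducible subvarieties are treated in \cite{Mel23}. The arguments use coordinates and projections from points, which do not exist on a nontrivial Severi--Brauer variety.

\smallskip
We show that, under the assumptions of Koll\'ar's theorem, one can prescribe the restriction of the birational map to subschemes of codimension $\geq 2$. They may be reducible and nonreduced, and the characteristic is arbitrary.

\begin{thm}\label{main.thm}
Let $P,Q$ be Severi--Brauer varieties of dimension $n\geq 2$ over an infinite field $k$. Assume that $n+1$ is not a prime power, or that $P$ is not minimal.

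Let $\phi:X\cong Y$ be an isomorphism between locally closed subschemes $X\subset P$ and $Y\subset Q$ of codimension $\geq 2$. Let $S\subset X$ be a finite set of points, not necessarily closed, at which $\red X$ is smooth over $k$. The following are equivalent.
\begin{enumerate}
\item $P$ and $Q$ generate the same subgroup of $\br(k)$.
\item There is a birational map $\Phi:P\map Q$ that is an open embedding on a neighborhood of $S$, and agrees with $\phi$ on a neighborhood of $S$ in $X$.
\end{enumerate}
\end{thm}

The case $X=\emptyset$ is \cite[Thm.1]{Kol25a}. (Over a finite field every Severi--Brauer variety is a projective space.) Taking $S$ to be the set of generic points of $X$ gives the following.

\begin{cor}\label{main.cor}
Let $P,Q$ be as in Theorem~\ref{main.thm}, generating the same subgroup of $\br(k)$.
\begin{enumerate}
\item Let $X\subset P$ and $Y\subset Q$ be closed subschemes of codimension $\geq 2$, with $\red X$ geometrically reduced. Then every birational map $X\map Y$ (that is, isomorphism of dense open subschemes) is induced by a birational map $P\map Q$ that is a local isomorphism at the generic points of $X$.
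\item Let $p\in P$ and $q\in Q$ be points of codimension $\geq 2$, with $k(p)/k$ separable. Then, for every $d\geq 1$, each $k$-isomorphism $\cO_{Q,q}/\mm_q^d\cong \cO_{P,p}/\mm_p^d$ lifts to an isomorphism $\cO_{Q,q}\cong \cO_{P,p}$. In particular, these local rings are $k$-isomorphic iff their residue fields are.
\item Let $p_1,\dots,p_m\in P$ be distinct closed points, and likewise $q_1,\dots,q_m\in Q$. Assume that $k(p_i)$ and $k(q_i)$ are isomorphic separable extensions of $k$ for every $i$. Then some birational map $P\map Q$ is a local isomorphism at every $p_i$ and sends it to $q_i$. \qed
\end{enumerate}
\end{cor}

The reducedness and separability conditions hold automatically if $k$ is perfect.

\smallskip
The idea is to pass from $k(P)$ to $k(Q)$ inside $k(P\times Q)$, changing one variable at a time. Call two subfields $L,L'\subset k(P\times Q)$ {\it neighbors} if
$$
L=E(x,y)\qtq{and} L'=E(x,z),
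$$
where $E\supset k$ is a subfield, $x,y,z$ are algebraically independent over $E$, and $k(P\times Q)$ is purely transcendental over $E(x,y,z)$.

\begin{thm}\label{chain.thm}
Let $P,Q$ be as in Theorem~\ref{main.thm}, generating the same subgroup of $\br(k)$. Then there are subfields
$$
k(P)=L_0,\ L_1,\ \dots,\ L_\ell=k(Q)
$$
of $k(P\times Q)$ such that $L_{i-1}$ and $L_i$ are neighbors for every $i$.
\end{thm}

\begin{rems}\label{main.rems}{\ }

(\ref{main.rems}.1) Theorem~\ref{main.thm} fails in codimension 1 for every $P$; see Lemma~\ref{hyp.lem}. For projective spaces the failure was observed in \cite{MP09}.

(\ref{main.rems}.2) The proof also allows $\red X$ to be singular at $S$, provided the embedding dimension is small; see (\ref{main.pf}.4).

(\ref{main.rems}.3) The proof of Theorem~\ref{chain.thm} relies on Koll\'ar's product formula (\ref{facts}.4), and follows his exchange of factors. Replacing one coordinate at a time is the strategy of \cite{MP09}. Nilpotents are handled by the shears and overshears that are used to approximate automorphisms of affine spaces in \cite{Ani83, AL92}.

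(\ref{main.rems}.4) We do not settle the remaining case of Amitsur's conjecture, where $P$ is minimal and $n+1$ is a prime power. Theorem~\ref{chain.thm} is false for every such $P$. Indeed, every rational map $P\map P$ is then dominant \cite{Kar00, Mer03}. So $k(P)$ is not of the form $F(y)$ with $y$ transcendental over $F\supset k$, and it has no neighbors. I do not know whether Theorem~\ref{main.thm} holds for these $P$, even when $Q=P$.
\end{rems}

\subsection*{Background and notation}{\ }

Schemes and morphisms are over $k$, and varieties are geometrically integral.

\begin{say}[Severi--Brauer varieties]\label{facts}
Write $\langle P\rangle\subset \br(k)$ for the subgroup generated by $P$. The index $\ind(P)$ divides $\dim P+1$, and $P$ is {\it minimal} if the two are equal. For the first three facts below see \cite[Chaps.4--5]{GS06} or \cite{Kol25b}. The last one is \cite[Thm.2]{Kol25a}.

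\smallskip
(\ref{facts}.1) If $\langle P\rangle=\langle Q\rangle$, then $\ind(P)=\ind(Q)$, and $k(P\times Q)$ is purely transcendental over both $k(P)$ and $k(Q)$.

\smallskip
(\ref{facts}.2) Let $P^{\rm min}$ be the minimal variety in the Brauer class of $P$. Then $P\bire P^{\rm min}\times \p^r$, where $r=\dim P+1-\ind(P)$.

\smallskip
(\ref{facts}.3) Let $P$ be minimal of index $n_1n_2$, where $(n_1,n_2)=1$. Then $P\cong P_1\otimes P_2$, where $P_i$ is minimal of index $n_i$, and $\langle P_i\rangle$ is the $n_i$-torsion subgroup of $\langle P\rangle$.

\smallskip
(\ref{facts}.4) If $\d_1=\dim P_1$ and $d_2=\dim P_2$ satisfy $(d_1+1,d_2+1)=1$, then
$$
P_1\otimes P_2\bire P_1\times P_2\times \p^{d_1d_2}.
$$

The group $\aut(P)$ is an open subset of the projective space of lines in the corresponding central simple algebra. Thus, for $k$ infinite, its $k$-points are Zariski dense.
\end{say}

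\begin{defn}\label{emb.defn}
Let $Z$ be a quasi-projective scheme and $S\subset Z$ a finite set. We write $\cO_{Z,S}$ for the semilocal ring at $S$, and
$$
\edim_s Z:=\dim_{k(s)}\bigl(\Omega_{Z/k}\otimes k(s)\bigr).
$$
Let $f$ be a morphism from a neighborhood of $S$ to a variety $M$. It is an {\it embedding near $S$} if it is a locally closed embedding on some neighborhood of $S$. If $M$ is affine, then $\cO_{M,f(S)}\to \cO_{Z,S}$ is surjective for such an $f$.

Two embeddings $f,f'$ near $S$, with targets $M,M'$, are {\it equivalent} if $f'=\Phi\circ f$ near $S$, for some birational map $\Phi:M\map M'$ that is an open embedding on a neighborhood of $f(S)$. This is an equivalence relation.
\end{defn}

\subsection*{Proof of Theorem~\ref{chain.thm} $\Rightarrow$ Theorem~\ref{main.thm}}{\ }

We need two statements, which are proved in the next two sections. The first one moves $X$ into general position with respect to the whole chain.

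\begin{lem}\label{gen.lem}
Let $P,Q$ be Severi--Brauer varieties of dimension $n$ over an infinite field $k$, and set $G:=\aut(P)\times \aut(Q)$. Let $Z\subset P\times Q$ be a locally closed subscheme whose projections to $P$ and to $Q$ are both locally closed embeddings.

Let $\psi:P\times Q\map M$ be a generically smooth map to a variety of dimension $m$, and $S\subset Z$ a finite set such that $\edim_sZ\leq m$ for every $s\in S$. Then, for every $k$-point $g$ of a dense open subset of $G$, the map $(\psi\circ g)|_Z$ is
\begin{enumerate}
\item defined and unramified at $S$, and
\item an embedding near $S$, provided $\dim Z<m$.
\end{enumerate}
\end{lem}

The second one deals with a single pair of neighbors.

\begin{prop}\label{step.prop}
Let $Z$ be a quasi-projective scheme, $S\subset Z$ a finite set, $\beta:Z\to B$ a morphism to an affine variety, and $x,y,z$ regular functions on $Z$. Assume the following.
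\begin{enumerate}
\item $(\beta,x,y)$ and $(\beta,x,z)$ are embeddings of $Z$ into $B\times \A^2$ near $S$.
\item $(\beta,x)$ and $(\beta,y)$ are embeddings of $\red Z$ into $B\times \A^1$ near $S$.
\item $\beta:\red Z\to B$ is unramified at $S$.
\end{enumerate}
Then $(\beta,x,y)$ and $(\beta,x,z)$ are equivalent.
\end{prop}

\begin{say}\label{main.pf}
The implication (\ref{main.thm}.2) $\Rightarrow$ (\ref{main.thm}.1) is Amitsur's theorem. For the converse, let $Z\subset P\times Q$ be the graph of $\phi$, and view $S$ as a subset of $Z$. We have to show that the two projections $Z\to P$ and $Z\to Q$ are equivalent.

Take a chain as in Theorem~\ref{chain.thm}, and write
$$
L_{i-1}=E_i(x_i,y_i)\qtq{and} L_i=E_i(x_i,z_i).
$$
Let $B_i$ be an affine variety with function field $E_i$; it has dimension $n-2$. We get generically smooth maps
$$
(\beta_i,x_i,y_i,z_i):P\times Q\map B_i\times \A^3.
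\eqno{(\ref{main.pf}.1)}
$$
Set $f_i:=(\beta_i,x_i,y_i)$ and $f'_i:=(\beta_i,x_i,z_i)$ for $1\leq i\leq \ell$. Let $f'_0$ be the projection to $P$, and $f_{\ell+1}$ the projection to $Q$. For $0\leq i\leq \ell$, the targets of $f'_i$ and of $f_{i+1}$ are models of the same subfield $L_i$. So there are birational maps $\theta_i$ such that
$$
f_{i+1}=\theta_i\circ f'_i.
\eqno{(\ref{main.pf}.2)}
$$
Choose a dense open set $U\subset P\times Q$ on which the maps (\ref{main.pf}.1) are morphisms, and such that each $\theta_i$ is an open embedding on a neighborhood of $f'_i(U)$.

Replacing $(Z,S)$ by $(gZ,gS)$ for $g\in G(k)$ changes the two projections by automorphisms of $P$ and $Q$. So we may make this replacement with a general $g$, and then $S\subset U$. By assumption
$$
\dim Z\leq n-2,\qquad \edim_sZ\leq n,\qquad \edim_s(\red Z)\leq n-2
\eqno{(\ref{main.pf}.3)}
$$
for $s\in S$. For every $i$, apply
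\begin{itemize}
\item (\ref{gen.lem}.2) to $Z$ and the maps $f_i, f'_i$, where $m=n$;
\item (\ref{gen.lem}.2) to $\red Z$ and the maps $(\beta_i,x_i)$, $(\beta_i,y_i)$, where $m=n-1$;
\item (\ref{gen.lem}.1) to $\red Z$ and the map $\beta_i$, where $m=n-2$.
\end{itemize}
These are finitely many conditions on $g$, so they can all be met at once. Then the assumptions of Proposition~\ref{step.prop} hold on $Z\cap U$, and $f_i|_Z$ is equivalent to $f'_i|_Z$. By (\ref{main.pf}.2), $f'_i|_Z$ is equivalent to $f_{i+1}|_Z$. Hence $f'_0|_Z$ is equivalent to $f_{\ell+1}|_Z$, as required. \qed

\smallskip
{\it Remark \ref{main.pf}.4.} The smoothness of $\red X$ was used only for the last inequality in (\ref{main.pf}.3). One can assume instead that $\edim_sX\leq n-1$ for every $s\in S$. Then $(\beta_i,x_i)$ embeds $Z$ itself near $S$ by (\ref{gen.lem}.2). So $z_i-y_i$ agrees on $Z$, near $S$, with a rational function $h$ on $B_i\times \A^1$ that is regular at the image of $S$. Adding $h$ to the last coordinate takes $f_i|_Z$ to $f'_i|_Z$.
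\end{say}

\subsection*{General position}{\ }

The argument is a dimension count for general translates, as in \cite{Kle74}. Since we need embeddings in the Zariski topology, we also keep track of the boundary of $Z$ and of the indeterminacy locus of $\psi$.

\begin{say}[Proof of Lemma~\ref{gen.lem}]
The function $s\mapsto\edim_sZ$ is upper semicontinuous. So we may replace each $s\in S$ by a general closed point of its closure. The conclusions can be checked over $\bar k$, with $S$ replaced by its preimage, and a dense open subset of $G_{\bar k}$ contains one that is defined over $k$. Thus we may assume that $k$ is algebraically closed, $P=Q=\p^n$, and $S$ consists of closed points. Set $W:=P\times Q$.

Let $\Gamma\subset W\times M$ be the closure of the graph of $\psi$. After shrinking $M$, we may assume that $M$ is smooth and that every fiber $\Gamma_b\subset W$ of $\Gamma\to M$ has dimension $2n-m$. Let $U\subset W$ be a dense open set where $\psi$ is a smooth morphism to $M$.

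Fix $s\in S$ and a basis $v_1,\dots,v_e$ of $T_sZ$; thus $e\leq m$. Consider the irreducible variety of all tuples $(w;w_1,\dots,w_e)$, where $w\in W$ and $w_j\in T_wW$. The group $G$ is transitive on the open set where both projections of $w_1,\dots,w_e$ are linearly independent. This set contains $(s;v_1,\dots,v_e)$. The tuples for which $w\in U$ and the $d\psi(w_j)$ are linearly independent form another nonempty open set. So, for general $g$, the map $\psi\circ g$ is defined at $s$ and its derivative is injective on $T_sZ$. This proves (1).

For (2), let $\bar Z\subset W$ be the scheme-theoretic closure of $Z$. We claim that every $w\in \bar Z\setminus\{s\}$ differs from $s$ in both coordinates. Indeed, $Z$ projects isomorphically onto a closed subscheme of some open set $V\subset P$. Then $Z$ is closed in $V\times Q$, so $\bar Z\cap (V\times Q)=Z$. Hence $s$ is the only point of $\bar Z$ with its first coordinate. The same argument applies to the second coordinate.

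It follows that, for such a $w$, the map $g\mapsto (gs,gw)$ is an orbit map onto a dense open subset of $W\times W$. The subset
$$
\bigl\{(a,a'): a\in U,\ a'\in \Gamma_{\psi(a)}\bigr\}\subset W\times W
$$
has codimension $m$. Therefore
$$
\bigl\{(g,w)\in G\times (\bar Z\setminus\{s\}): gs\in U,\ gw\in \Gamma_{\psi(gs)}\bigr\}
$$
has dimension at most $\dim G-m+\dim Z<\dim G$. After replacing $(Z,S)$ by a general translate, we may thus assume that $S\subset U$, that $\psi|_Z$ is unramified at $S$, and that
$$
\bar Z\cap \Gamma_{\psi(s)}=\{s\}\qtq{for every} s\in S.
$$

Now $Z':=(\bar Z\times M)\cap \Gamma$ is proper over $M$, and contains $Z\cap U$ as an open subscheme. Its fiber over $\psi(s)$ is the single point $s$, and it is reduced since $\psi|_Z$ is unramified there. So $Z'\to M$ is finite over a neighborhood of $\psi(S)$. By Nakayama's lemma, it is a closed embedding over a smaller neighborhood. Restricting to $Z\cap U$ gives (2). \qed
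\end{say}

\subsection*{Changing one coordinate}{\ }

Here we prove Proposition~\ref{step.prop}. If $Z$ is not reduced, then $z-y$ need not be a function of $\beta$ and $x$. So we have to move in both fiber directions, and this is why the definition of neighbors includes the common variable $x$.

\begin{say}[Notation]\label{not.say}
We may assume that $S\neq\emptyset$. Set $R:=\cO_{Z,S}$, with nilradical $\nn$, and $C:=R/\nn$. Set $f:=(\beta,x,y)$, and denote the coordinates on $\A^2$ also by $x,y$. Let $A$ be the semilocal ring of $B\times \A^2$ at $f(S)$. Let $A_x, A_y\subset A$ be the semilocal rings of $B\times \A^1$ at $(\beta,x)(S)$ and at $(\beta,y)(S)$.

By (\ref{step.prop}.1), $f^*:A\to R$ is surjective. Let $I\subset A$ be the preimage of $\nn$, and $I_x:=I\cap A_x$. These ideals lie in the Jacobson radicals of $A$ and $A_x$.

By (\ref{step.prop}.2), $A_x/I_x=C$. So there is a $y_0\in A_x$ such that $w:=y-y_0$ is in $I$. Since $A$ is a localization of $A_x[w]$, we get that $I=(I_x,w)$. As $A=A_x+I$, this gives
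$$
I=I_x+A_xw+I^2\qtq{and} A=A_x+A_xy+I^2.
\eqno{(\ref{not.say}.1)}
$$
The same holds with $x$ and $y$ interchanged.
\end{say}

\begin{lem}\label{jet.lem}
For every $d\geq 2$ and $p,q\in I^d$ there is an automorphism $\sigma$ of $A$ over $B$ such that
$$
\sigma(x)\equiv x+p\qtq{and} \sigma(y)\equiv y+q \mod I^{d+1}.
$$
\end{lem}

Proof. Set $\gr_j:=I^j/I^{j+1}$ and $\gr:=\bigoplus_{j\geq 0}\gr_j$. The partial derivatives $\partial_x,\partial_y$ induce commuting $C$-linear derivations of $\gr$ of degree $-1$. By (\ref{step.prop}.3) we have $\Omega_{C/B}=0$, so the conormal sequence shows that $(\partial_x,\partial_y):\gr_1\to C^2$ is surjective. Choose $\xi,\eta\in \gr_1$ with images $(1,0)$ and $(0,1)$. Let $\Lambda\subset \gr$ be the $C$-subalgebra generated by the kernel of this map. Then $\gr$ is generated by $\xi,\eta$ over $\Lambda$, and both derivations vanish on $\Lambda$.

By (\ref{not.say}.1), the kernel of $\partial_y$ on $\gr_1$ is the image of $I_x$. This has two consequences. First, every homogeneous element of degree $j$ of $\Lambda[\xi]$ is the class of an element of $I_x^j$. Second, after changing $y_0$ by an element of $I_x$, we may assume that $\eta$ is the class of $w$.

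\smallskip
{\it Leading terms.} For $d\geq 2$, let $H_d$ be the group of automorphisms of $A$ over $B$ that are the identity modulo $I^d$. For $\sigma\in H_d$, let $\bar p,\bar q\in \gr_d$ be the classes of $\sigma(x)-x$ and $\sigma(y)-y$, and set
$$
\delta_\sigma:=\bar p\,\partial_x+\bar q\,\partial_y.
$$
By Taylor's formula, $\sigma-1$ maps $I^j$ to $I^{j+d-1}$ and induces $\delta_\sigma$ on $\gr$. In particular, $\sigma$ acts trivially on $\gr$, and $\sigma\mapsto \delta_\sigma$ is a homomorphism from $H_d$ to the additive group $\gr_d\partial_x\oplus\gr_d\partial_y$. Let $\lie_d$ be its image. We have to show that $\lie_d$ is the whole group.

For $\sigma\in H_d$ and $\tau\in H_e$ we have
$$
(\tau\sigma)^{-1}\sigma\tau-1=(\tau\sigma)^{-1}\bigl((\sigma-1)(\tau-1)-(\tau-1)(\sigma-1)\bigr).
$$
Evaluating on $x$ and $y$ shows that $(\tau\sigma)^{-1}\sigma\tau$ is in $H_{d+e-1}$, with leading term $[\delta_\sigma,\delta_\tau]$. Thus
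$$
[\lie_d,\lie_e]\subset \lie_{d+e-1}.
\eqno{(\ref{jet.lem}.1)}
$$

{\it Elementary automorphisms.} Let $b\in\{0,1,2\}$ and $c\in I_x^{d-b}$. According to the value of $b$, consider the substitution
$$
w\mapsto w+c,\qquad w\mapsto (1+c)w,\qquad w\mapsto \frac{w}{1-cw}.
$$
It is a fractional linear transformation over $A_x$ whose determinant is a unit. Both it and its inverse map $A_x[w]$ to $A$, and are the identity modulo $I^d$. So it defines an element of $H_d$, with leading term $\bar c\,\eta^b\partial_y$. The same works with $x,y$ interchanged. Hence, for homogeneous $\lambda\in \Lambda$ with $\deg\lambda+a+b=d$,
$$
\lambda\xi^a\eta^b\partial_y\in \lie_d\ \mbox{ if } b\leq 2,
\qtq{and}
\lambda\xi^a\eta^b\partial_x\in \lie_d\ \mbox{ if } a\leq 2.
\eqno{(\ref{jet.lem}.2)}
$$

{\it Induction on $d$.} The case $d=2$ follows from (\ref{jet.lem}.2). Let $d\geq 3$. By symmetry, it is enough to show that $v:=\lambda\xi^a\eta^b\partial_y$ is in $\lie_d$ whenever $\deg\lambda+a+b=d$ and $b\geq 3$. By induction and (\ref{jet.lem}.1), $\lie_d$ contains
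$$
\bigl[\lambda\xi^a\eta^{b-1}\partial_x,\ \xi\eta\,\partial_y\bigr]
=v-(b-1)\lambda\xi^{a+1}\eta^{b-1}\partial_x.
$$
If $b-1=0$ in $k$, we are done. If $a=0$, then the last term is in $\lie_d$ by (\ref{jet.lem}.2), and we are again done. In the remaining case $a\geq 1$ and $b-1$ is invertible, so
$$
v=\bigl[\tfrac{1}{b-1}\lambda\xi^a\eta\,\partial_y,\ \eta^b\partial_y\bigr].
$$
The two coefficients have degrees $d-b+1$ and $b$, both between $2$ and $d-1$. Thus $v\in \lie_d$ by induction and (\ref{jet.lem}.1). \qed

\begin{say}[Proof of Proposition~\ref{step.prop}]
Set $f':=(\beta,x,z)$. We first make $f'$ agree with $f$ modulo $\nn^2$.

By (\ref{not.say}.1), the $A_x$-module $R/(\nn^2+f^*A_x)$ is generated by $y$. The proof of this formula used only that $f$ embeds $Z$ and $(\beta,x)$ embeds $\red Z$. So it also applies to $f'$, and the same module is generated by $z$. Over a semilocal ring, two generators of a cyclic module differ by a unit. Thus
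$$
z\equiv ay+b \mod \nn^2,\qtq{where} a\in A_x^*,\ b\in A_x.
$$
Replacing $z$ by $(z-b)/a$ replaces $f'$ by an equivalent embedding, which agrees with $f$ modulo $\nn^2$.

Now let $f'$ be any embedding into $B\times\A^2$ near $S$, with first component $\beta$, that agrees with $f$ modulo $\nn^d$ for some $d\geq 2$. Then $f'(S)=f(S)$, so $f'$ gives a homomorphism $f'^*:A\to R$. Since $f^*(I^d)=\nn^d$, there are $p,q\in I^d$ such that
$$
f'^*(x)=f^*(x+p)\qtq{and} f'^*(y)=f^*(y+q).
$$
Let $\sigma$ be as in Lemma~\ref{jet.lem}. Then $f'^*\circ\sigma^{-1}\equiv f^*$ modulo $\nn^{d+1}$. An automorphism of $A$ extends to an isomorphism between two neighborhoods of $f(S)$. So $f'$ is equivalent to an embedding that agrees with $f$ modulo $\nn^{d+1}$. As $\nn$ is nilpotent, we reach $f$ after finitely many steps. \qed
\end{say}

\subsection*{Proof of Theorem~\ref{chain.thm}}{\ }

Set $K:=k(P\times Q)$. Write $L\approx L'$ if the subfields $L,L'\subset K$ are joined by a chain of neighbors.

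\begin{lem}\label{exch.lem}
Assume that $K=F(T)$, where $F\supset k$ and the set $T$ is algebraically independent over $F$. Let $T',T''\subset T$ be subsets of the same cardinality $r\geq 2$. Then $F(T')\approx F(T'')$.
\end{lem}

Proof. By induction we may assume that $T''$ is obtained from $T'$ by replacing one element $y$ with an element $z\notin T'$. Since $r\geq 2$, there is an $x\in T'\cap T''$. Take $E:=F(T'\setminus\{x,y\})$. \qed

\begin{say}[Proof of Theorem~\ref{chain.thm}]\label{chain.pf}
First we find Severi--Brauer varieties $P_i,Q_i$ and an integer $r\geq 2$ such that
$$
P\bire P_1\times\cdots\times P_m\times \p^r\qtq{and}
Q\bire Q_1\times\cdots\times Q_m\times \p^r,
\eqno{(\ref{chain.pf}.1)}
$$
where $\langle P_i\rangle=\langle Q_i\rangle$ and $d_i:=\dim P_i=\dim Q_i\leq r$ for every $i$. Note that $\ind(P)=\ind(Q)$ by (\ref{facts}.1).

If $P$ is not minimal, use (\ref{facts}.2), with $m=1$. Then $r$ is a positive multiple of $\ind(P)=d_1+1$. So $r\geq 2$ if $d_1\geq 1$, and $r=n\geq 2$ if $d_1=0$.

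If $P$ is minimal, write $n+1=(d_1+1)(d_2+1)$ with relatively prime factors and $1\leq d_1<d_2$. Use (\ref{facts}.3) and (\ref{facts}.4), with $m=2$. Then $r=d_1d_2\geq d_2\geq 2$.

\smallskip
Let $\mathbf s$ and $\mathbf t$ be affine coordinates on the two copies of $\p^r$ in (\ref{chain.pf}.1). By (\ref{facts}.1) there are sets $\mathbf u_i,\mathbf v_i$, of $d_i$ elements each, such that
$$
k(P_i)(\mathbf u_i)=k(P_i\times Q_i)=k(Q_i)(\mathbf v_i).
\eqno{(\ref{chain.pf}.2)}
$$
For $0\leq i\leq m$ set
$$
F_i:=k(Q_1\times\cdots\times Q_i\times P_{i+1}\times\cdots\times P_m)\subset K.
$$
Then
$$
K=F_i(\mathbf v_1,\dots,\mathbf v_i,\mathbf u_{i+1},\dots,\mathbf u_m,\mathbf s,\mathbf t).
$$
The number of generators equals the transcendence degree of $K/F_i$, so they are algebraically independent, and Lemma~\ref{exch.lem} applies over every $F_i$.

For $1\leq i\leq m$, choose a subset $\mathbf s_i\subset \mathbf s$ with $r-d_i$ elements. Lemma~\ref{exch.lem} and (\ref{chain.pf}.2) give that
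$$
F_{i-1}(\mathbf s)\approx F_{i-1}(\mathbf u_i,\mathbf s_i)=F_i(\mathbf v_i,\mathbf s_i)\approx F_i(\mathbf s).
$$
Putting these together, and using Lemma~\ref{exch.lem} once more, we conclude that
$$
k(P)=F_0(\mathbf s)\approx F_m(\mathbf s)\approx F_m(\mathbf t)=k(Q). \qed
$$
\end{say}

Finally, we show that hypersurfaces have to be excluded.

\begin{lem}\label{hyp.lem}
Let $P$ be a Severi--Brauer variety of dimension $n\geq 2$ over an infinite field. Then there are geometrically reduced hypersurfaces $X,Y\subset P$ and a birational map $X\map Y$ that is not induced by any birational self-map of $P$.
\end{lem}

Proof. By Bertini's theorem there are distinct smooth hypersurfaces $H,H'\in|{-2K_P}|$. Choose $g\in\aut(P)(k)$ such that $gH'\neq H,H'$. Set $X:=H\cup H'$ and $Y:=H\cup gH'$, and take the map that is the identity on $H$ and $g$ on $H'$. It is enough to show that a birational self-map $\Phi$ of $P$ that induces the identity on $H$ is itself the identity. We may work over $\bar k$. Note that $\Phi$ is a local isomorphism at the generic point of $H$, since the local ring there is a valuation ring.

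Let $\omega\in H^0\bigl(P,\omega_P(H)\bigr)$. We claim that $\Phi^*\omega$ has no pole along a prime divisor $D\neq H$. This is clear unless $\Phi(D)\subset H$. In that case $D\map H$ is not dominant, because $\Phi^{-1}$ is also a local isomorphism at the generic point of $H$. Write locally $\omega=\frac{dh}{h}\wedge\theta$, where $h$ is an equation of $H$ and $\theta$ is a regular $(n{-}1)$-form. Then $\Phi^*\omega$ has at most a simple pole along $D$, and its residue is a multiple of the pull-back of $\theta$ to $D$. This pull-back is zero since $\dim\Phi(D)<n-1$, which proves the claim.

The forms $\Phi^*\omega$ and $\omega$ have at most simple poles along $H$, with the same residue. So their difference is a regular $n$-form on $P$, and hence it is zero. Since $\omega_P(H)\cong\omega_P^{-1}$ is very ample, $\Phi$ is the identity. \qed

\end{document}
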